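\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\Hc}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential growth without trapping]{Exponential growth for the wave equation with a time-periodic non-trapping obstacle or metric and a sharp threshold for local energy decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
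We prove that the non-trapping condition does not prevent exponential growth of the energy, either for periodically moving obstacles or for time-periodic metrics. In every dimension $n\geq2$ we construct a smooth obstacle, diffeomorphic to a ball and oscillating with arbitrarily small speed, such that all generalized rays escape with almost unchanged frequency while the monodromy operator has an eigenvalue outside the unit disc. For $n\geq3$ we also find the exact stability threshold, for small $h$, of the non-trapping metrics $a_0(x)(1+2hb(x)\cos(2t/h))$ with $b\geq0$. Local energy decay and global Strichartz estimates hold if the largest integral of $b$ along a ray is less than $\pi$, and there are exponentially growing solutions if it is greater than $\pi$.
\end{abstract}
\maketitle

\section{Introduction}

Let $O(t)$, $t\in\R$, be compact, possibly empty, subsets of $\R^n$ with connected complements $\Omega(t)$, such that $Q=\{(t,x):x\in\Omega(t)\}$ has a smooth boundary. We study the problem
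\begin{equation}\label{pb}
\left\{\begin{array}{l}
Pu:=u_{tt}-\Div_x(a(t,x)\nabla_xu)=0\ \text{ in }Q,\qquad u=0\ \text{ on }\partial Q,\\
u[s]:=(u,u_t)(s,\cdot)=f,
\end{array}\right.
\end{equation}
where $a\in C^\infty(\R^{1+n})$ is positive and
\[
\begin{array}{l}
(i)\ O(t)\subset\{|x|\leq\rho\},\text{ and }a(t,x)=1\text{ for }|x|\geq\rho,\\
(ii)\ O(t)\text{ and }a(t,x)\text{ are $T$-periodic in $t$},\\
(iii)\text{ the normal speed of $\partial O(t)$ is less than }\sqrt a.
\end{array}
\]
The energy space $\Hc(t)$ is the completion of $C_0^\infty(\Omega(t))^2$ for the norm $(\|\nabla f_1\|_{L^2}^2+\|f_2\|_{L^2}^2)^{1/2}$. Problem \eqref{pb} is well posed in these spaces, and data in $C_0^\infty(\Omega(s))^2$ give solutions which are smooth up to the boundary (see \cite[Chapter XXIV]{H}, \cite{P}). We denote the propagator by $\U(t,s)$, and we set $\Hc=\Hc(0)$ and $M=\U(T,0)$.

The decay theory for \eqref{pb} rests on two assumptions. The first concerns the rays, that is, the generalized null bicharacteristics $(t,x(t),\tau(t),\xi(t))$ of $P$ in the sense of Melrose and Sj\"ostrand \cite{MS}.
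\begin{enumerate}
\item[(H1)] For each $R>0$ there is $T_R>0$ such that every ray with $|x(t_0)|\leq R$ satisfies $|x(t)|>R$ when $|t-t_0|\geq T_R$.
\end{enumerate}
The second concerns the cut-off resolvent $R_{\psi_1,\psi_2}(\theta)=\psi_1(M-e^{-i\theta})^{-1}\psi_2$, which is defined for $\im\theta$ large.
\begin{enumerate}
\item[(H2)] For some $\psi_1,\psi_2\in C_0^\infty(\R^n)$ equal to $1$ on $|x|\leq\rho+1+3T$, the family $R_{\psi_1,\psi_2}(\theta)$ continues holomorphically to $\im\theta>0$. If $n$ is odd, it is holomorphic on $\R$ as well. If $n$ is even, it is continuous up to $\R\setminus2\pi\mathbb Z$ and bounded as $\theta\to0$.
\end{enumerate}
For $n\geq3$ and $O(t)=\varnothing$, Kian \cite{K1,K2} deduced from (H1) and (H2) global Strichartz estimates and the local energy decay
\begin{equation}\label{led}
\|\psi\,\U(t,s)\psi\|\leq Cp(t-s),\qquad t\geq s,\quad\psi\in C_0^\infty(|x|\leq\rho+1),
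\end{equation}
where $p(t)=e^{-\delta t}$ for $n$ odd and $p(t)=(t+1)^{-1}\ln^{-2}(t+e)$ for $n$ even. In \cite{K3} he extended \eqref{led} to moving obstacles.

For stationary obstacles and metrics, (H1) alone implies local energy decay (see \cite{MRS,MS,V1,Vo}). The theory of non-trapping periodic perturbations, developed by Cooper and Strauss \cite{CS2}, Petkov \cite{P} and Vainberg \cite{V2}, leaves room for finitely many growing modes and does not say whether they occur. For this reason decay has been proved only under additional assumptions. Besides (H2), these include conditions of star-shaped type \cite{CS1}, an a priori bound on the energy \cite{PG}, and smallness or slow variation of the metric \cite{MT,MST}.

In the other direction, Popov and Rangelov \cite{PR} obtained exponential growth for moving obstacles, and Colombini and Rauch \cite{CR} for periodic metrics. Both constructions amplify waves along a trapped ray. Colombini, Petkov and Rauch \cite{CPR} obtained growing solutions for $\Box+V(t,x)$ with a periodic potential $V\geq0$. There a large potential can confine waves without affecting the rays. An obstacle or a scalar metric offers no such independent lower order term. To our knowledge, it has remained open in both cases whether (H1) implies (H2), or even excludes exponential growth.

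We show that it does not. Let us call $z$ an \emph{unstable multiplier} if $|z|>1$ and $z$ is an isolated eigenvalue of $M$ of finite algebraic multiplicity. By Proposition \ref{growth} below, such a $z$ is a pole of the cut-off resolvent, and it produces smooth compactly supported data whose global and local energies grow exponentially. Our main result is about obstacles.

\begin{Thm}\label{t1}
Let $n\geq2$ and $a=1$. There exist $T,c,C>0$ such that, for every sufficiently small $\eps>0$, there is a smooth $T$-periodic obstacle $O(t)$ with the following properties.
\begin{enumerate}
\item[(a)] Each $O(t)$ is diffeomorphic to a closed ball and is non-trapping as a stationary obstacle. The boundary moves with speed at most $C\eps$.
\item[(b)] Condition $\rm(H1)$ holds, and $|\tau(t)/\tau(t')-1|\leq C\eps$ for all $t,t'$ on every ray.
\item[(c)] There is an unstable multiplier $z$ with $|z|\geq1+c\eps$.
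\end{enumerate}
\end{Thm}

For metrics we also locate the transition between decay and growth. Let $a_0(x)$ be a stationary non-trapping metric and let $b\in C_0^\infty(\R^n)$, $b\geq0$, with $a_0=1$ and $b=0$ for $|x|\geq\rho$. Set
\begin{equation}\label{ah}
a_h(t,x)=a_0(x)\bigl(1+2h\,b(x)\cos(2t/h)\bigr),\qquad T=\pi h,\qquad
\I(b)=\sup\int_\R b(x(t))\,dt,
\end{equation}
where the supremum is over the rays of $a_0$, parametrized by time.

\begin{Thm}\label{t2}
Let $n\geq3$, $O(t)=\varnothing$ and $a=a_h$. For all sufficiently small $h>0$, condition $\rm(H1)$ holds and we have the following.
\begin{enumerate}
\item[(a)] If $\I(b)<\pi$, then $\rm(H2)$ holds. Hence so do \eqref{led} and the global Strichartz estimates of \cite{K2}.
\item[(b)] If $\I(b)>\pi$, there is an unstable multiplier with $|z|\geq e^{\mu_0T}$, where $\mu_0>0$ does not depend on $h$.
\end{enumerate}
\end{Thm}

\begin{rem}
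As $h\to0$, $a_h$ tends to $a_0$ uniformly with all its $x$-derivatives, and $\partial_ta_h$ stays bounded. In this sense every stationary non-trapping metric, including $a_0=1$, is a limit of unstable non-trapping metrics. In particular, the smallness of the time derivatives cannot be omitted in \cite{MT}. We do not decide the case $\I(b)=\pi$.
\end{rem}

The obstacle of Theorem \ref{t1} is a ball with a long blind channel, which is bent and widens strictly towards its mouth. The widening expels every ray. The bend retains a wave of low frequency, which we amplify by moving the wall at twice that frequency. The idea of pumping a slowly leaking mode is that of \cite{CPR}. Bound states of bent tubes were found by Exner and \v Seba \cite{ES} and by Goldstone and Jaffe \cite{GJ}, and our vector field is of the type introduced by Strauss \cite{S}.

The threshold in Theorem \ref{t2} is the one predicted on each ray by the one-dimensional coupled mode theory of the backward wave oscillator \cite{Ha} (see \cite{As} for the related physics of time-modulated media). Our proof of part (a) uses a weighted form of the sharp resolvent estimate of Galkowski, Spence and Wunsch \cite{GSW}, obtained by the defect measure method of Burq \cite{B}.

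\section{Unstable multipliers and growth of the local energy}

This section contains two general facts which serve for both theorems.

\begin{lem}\label{ess}
Let $\E$ be a Hermitian form equivalent to $\|\cdot\|_\Hc^2$. Suppose that $\E(Mf)\leq r^2\E(f)+\|Kf\|^2$, where $K$ is a compact operator from $\Hc$ to a Hilbert space. Then the spectrum of $M$ in $|z|>r$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{lem}
\begin{proof}
For the scalar product defined by $\E$ we have $M^*M\leq r^2+K^*K$. So $M$ has norm at most $r$ modulo compact operators, and $M-z$ is Fredholm for $|z|>r$. It is invertible for large $z$, and the analytic Fredholm theorem applies.
\end{proof}

\begin{prop}\label{growth}
Let $z_0$ be an unstable multiplier, $|z_0|=e^{\mu T}$, and let $\psi_1,\psi_2\in C_0^\infty$ be equal to $1$ near $\{|x|\leq\rho+T\}$. Then $z_0$ is a pole of $\psi_1(M-z)^{-1}\psi_2$. Moreover, there is $f\in C_0^\infty(\Omega(0))^2$ such that
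\[
\liminf_{t\to+\infty}e^{-\mu t}\|\U(t,0)f\|>0,\qquad
\limsup_{t\to+\infty}e^{-\mu t}\|\psi_1\U(t,0)f\|>0.
\]
\end{prop}
\begin{proof}
Let $M_0$ be the propagator at time $T$ of the stationary problem obtained by freezing $a$ and $O$ at $t=0$. We use the equivalent norm for which $M_0$ is unitary. By finite speed of propagation, $K=M-M_0$ satisfies $K=K\psi_1=\psi_2K$. As in \cite[Section 2]{K2}, the resolvents $R$ and $R_0$ of $M$ and $M_0$ are related by
\[
R=R_0-R_0KR_0+R_0K(\psi_1R\psi_2)KR_0.
\]
Since $R_0$ is holomorphic in $|z|>1$, the pole of $R$ at $z_0$ is a pole of $\psi_1R\psi_2$.

There is a continuous linear form $f^*\neq0$ with $f^*M=z_0f^*$. Choose $f\in C_0^\infty(\Omega(0))^2$ with $f^*(f)\neq0$. Then $\|M^Nf\|\geq c|z_0|^N$, which gives the first inequality. The second follows because $\|M^{N+1}f\|\leq\|M^Nf\|+C\|\psi_1M^Nf\|$.
\end{proof}

\section{A non-trapping moving obstacle}

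Here we construct the obstacle and prove parts (a) and (b) of Theorem \ref{t1}. From now on $\chi\in C^\infty(\R;[0,1])$ is a fixed function with $\chi(s)=1$ for $s\leq3$ and $\chi(s)=0$ for $s\geq4$. For a real vector field $X$ and $v\in\mathbb C^n$ we write $DX(v)=\re\sum\partial_iX_j\,v_i\bar v_j$. The letter $\nu$ denotes the unit normal pointing out of the domain in which the waves propagate.

\subsection{A bent horn}
Fix $\kappa\in C_0^\infty((-2,-1))$ with $0\leq\kappa\leq\frac14$ and $\kappa\not\equiv0$. Let $\Gamma(s)$ be the unit speed curve in the $(x_1,x_2)$-plane with curvature $\kappa$ such that $\Gamma(s)=se_1$ for $s\geq-1$. Let $(\mathbf t,\mathbf n)$ be its direct frame, so that $\mathbf t'=\kappa\mathbf n$. On the tube $s\in\R$, $y\in\R^{n-1}$, $|y|<2$, we use the coordinates
\[
x=\Gamma(s)+Y,\qquad Y=y_1\mathbf n(s)+y_2e_3+\dots+y_{n-1}e_n.
\]
We have $\partial_sx=J\mathbf t$ and $\nabla s=\mathbf t/J$, where $J=1-\kappa y_1\geq\frac12$. These coordinates are global. Indeed, any two tangents make an angle at most $\frac14$, so a curve $y=\mathrm{const}$ meets each normal hyperplane of $\Gamma$ only once. In the half-space $x_1>-1$ the tube is straight and $(s,y)=(x_1,x')$. Define
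\[
\Pi=\{|y|^2<g(s)\},\qquad g(s)=1-e^{-s-\ell}.
\]
This is a smooth connected domain, closed at its tip $s=-\ell$. The Poincar\'e inequality holds on its cross-sections with a uniform constant, and we use it without further mention.

\begin{lem}\label{bound}
For $\ell$ large, the bottom of the spectrum of the Dirichlet Laplacian in $\Pi$ is an eigenvalue $\omega^2>0$.
\end{lem}
\begin{proof}
We use the trial functions of \cite{GJ}. Let $\lambda_1$ and $\varphi(y)$ be the first Dirichlet eigenvalue and eigenfunction of the unit ball of $\R^{n-1}$. On the tube $|y|<1$, set
\[
q(u)=\int(|\nabla u|^2-\lambda_1u^2)\,dx=\iint\bigl(J^{-1}u_s^2+J(|\nabla_yu|^2-\lambda_1u^2)\bigr)\,dy\,ds.
\]
If $\psi$ vanishes on $|y|=1$, then $\int J(\nabla_y\varphi\cdot\nabla_y\psi-\lambda_1\varphi\psi)\,dy=\kappa\int\psi\,\partial_{y_1}\varphi\,dy$, and this is zero for $\psi=\varphi$. Choose $\psi(s,y)\in C_0^\infty(\{|y|<1\})$ with $\iint\kappa\psi\,\partial_{y_1}\varphi=-1$. For large $N$,
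\[
q\bigl(\chi(|s|/N)\varphi+\delta\psi\bigr)=O(N^{-1})-2\delta+\delta^2q(\psi),
\]
which is negative for suitable $\delta$ and $N$. By density, $q(u)<0$ for some $u$ with compact support in $\{|y|<1\}$. This support lies in $\Pi$ if $\ell$ is large.

On the other hand, $\int_{s>0}|\nabla u|^2\geq\lambda_1\int_{s>0}|u|^2$ for $u\in H^1_0(\Pi)$. By the Rellich theorem, there is no essential spectrum below $\lambda_1$.
\end{proof}

We fix such an $\ell>2$ and set $T=\pi/\omega$, with $\omega>0$.

\begin{lem}\label{field}
There is a smooth field $X=\alpha(s)\mathbf t(s)+\beta(s)Y$ such that:
\begin{enumerate}
\item[1)] $DX\geq0$ for $|y|\leq1$, and $DX$ is positive definite for $|y|\leq1$, $s\leq3$;
\item[2)] $X\cdot\nu<0$ on $\partial\Pi$;
\item[3)] $\Div X$ is constant for $s\geq2$, and for $s\geq4$ we have $X=\alpha(s)e_1$ with $\alpha$ positive and affine.
\end{enumerate}
\end{lem}
\begin{proof}
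For a real vector $v=v_0\mathbf t+v_\perp$ with $v_\perp\perp\mathbf t$, we compute
\[
J\,DX(v)=(\alpha'-\beta\kappa y_1)v_0^2+v_0(\alpha\kappa\mathbf n+\beta'Y)\cdot v_\perp+J\beta|v_\perp|^2.
\]
On $\partial\Pi$, the normal $\nu$ is a positive multiple of $2Y-g'\mathbf t/J$. Thus $X\cdot\nu$ has the sign of $2\beta g-\alpha g'/J$.

Let $\Lambda=3e^{4+\ell}$ and $\beta=e^{\Lambda s}\chi(s)^2$. For a large constant $C_0$, we can choose a smooth $\alpha$ with
\[
\alpha=\Lambda e^{\Lambda s}\ \ (s\leq1),\qquad
\alpha'\geq\Lambda^2e^{\Lambda s}\ \ (s\leq4),\qquad
\alpha'=C_0-(n-1)\beta\ \ (s\geq2).
\]
Then 3) holds. For $s\leq3$ and $|y|\leq1$,
\[
Je^{-\Lambda s}DX(v)\geq(\Lambda^2-\tfrac14)v_0^2-\tfrac54\Lambda|v_0||v_\perp|+\tfrac34|v_\perp|^2,
\]
which is positive definite. For $s\geq3$ we have $\kappa=0$ and $\beta'^2\leq C\beta\leq4\alpha'\beta$ if $C_0$ is large, so $DX\geq0$. This proves 1). For $s\leq4$ we have $\alpha g'/J\geq\frac{12}5e^{\Lambda s}>2\beta g$ on $\partial\Pi$, and for $s\geq4$ we have $\beta=0$. This proves 2).
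\end{proof}

\subsection{Definition of the obstacle}
Let $\Theta\in C^\infty(\R)$ vanish on $(-\infty,-1]$ and satisfy $\Theta'>0$ on $(-1,\infty)$ and $\Theta(0)=1$. For large $L$, put
\[
F_L(x)=\Theta(|x|^2-L^2)+\Theta(g(s)-|y|^2),\qquad\Omega_L=\{F_L>1\}.
\]
The second term is supported in $\{s\geq-\ell-1,\ |y|^2\leq2\}$ and is extended by zero outside the tube. The domain $\Omega_L$ contains $\{|x|>L\}$ and coincides with $\Pi$ in $\{|x|\leq L-1\}$.

At a point of $\partial\Omega_L$ which is not in $\partial\Pi\cap\{s\leq0\}$, we have
\[
\nabla F_L=2\theta_1x+\theta_2\bigl(g'(x_1),-2x'\bigr).
\]
Here $\theta_1,\theta_2\geq0$ are not both zero, and $\theta_2=0$ unless $x_1>0$ and $|x'|^2\leq2$. Let $\eta=g'(L)/5$ and $X_L=(x_1,\eta x')$. Since $\nu=-\nabla F_L/|\nabla F_L|$, we find that $\partial\Omega_L$ is smooth and that
\begin{equation}\label{signs}
e_1\cdot\nu<0\ \text{ on }\partial\Omega_L\cap\{x_1>0\},\qquad
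X_L\cdot\nu<0\ \text{ on }\partial\Omega_L\setminus(\partial\Pi\cap\{s<1\}).
\end{equation}
In the same way, $1$ remains a regular value of $F_L$ when $g(s)$ is replaced by $g(s-r)$ with $r\geq0$. For large $r$ the set $\{F_L\leq1\}$ is the ball of radius $L$. Hence $\R^n\setminus\Omega_L$ is isotopic to a closed ball.

Next, let $Z=\chi_0(x)(0,x')$, where $\chi_0\geq0$ is smooth, has compact support in $\{-1<s<0,\ |y|<2\}$, and does not vanish identically on $\partial\Pi$. Then $Z\cdot\nu\geq0$ and $Z\cdot\nu\not\equiv0$ on $\partial\Pi$. For small $\eps$ we define
\begin{equation}\label{motion}
\Phi_t(x)=x+\eps\sin(2\omega t)Z(x),\qquad\Omega(t)=\Phi_t(\Omega_L),\qquad\Pi(t)=\Phi_t(\Pi).
\end{equation}
We still have $\Pi(t)\subset\{|y|<1\}$. The velocity $V$ of the boundary in the direction $\nu$ is $O(\eps)$, and $X\cdot\nu\leq-c<0$ on the moving part. After multiplying $X$ by a large constant, we may therefore assume that
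\begin{equation}\label{dom}
|V|\leq-\eps X\cdot\nu\quad\text{on }\partial\Pi(t)
\end{equation}
for all small $\eps$.

\subsection{Escape of the rays}

\begin{prop}\label{rays}
There are $\eps_0,L_0,C>0$ such that the obstacle defined by \eqref{motion} satisfies $\rm(a)$ and $\rm(b)$ of Theorem \ref{t1} for all $\eps\leq\eps_0$ and $L\geq L_0$.
\end{prop}
\begin{proof}
By the symmetry $(\tau,\xi)\mapsto-(\tau,\xi)$, it suffices to consider rays with $\tau=-|\xi|$ and $\dot x=\xi/|\xi|$. We use the description in \cite[Definition 24.3.7]{H}. The times of transversal reflection are isolated, and at such a time $(\tau,\xi)$ jumps by a positive multiple of the inner conormal $(V,-\nu)$. At every other time the ray is differentiable, and $(\dot\tau,\dot\xi)$ is zero or, at a glancing point, a non-negative multiple of $(V,-\nu)$. Consequently, if a number $\lambda$ and a field $W$ satisfy $\lambda V+W\cdot\nu\leq0$ at the boundary points met by the ray, then
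\begin{equation}\label{mono}
\lambda|\xi(t)|+W(x(t))\cdot\xi(t)-\int^t\frac{DW(\xi)}{|\xi|}\,dt'\quad\text{is non-decreasing}.
\end{equation}
Indeed, this function has non-negative jumps at the reflection times and a non-negative derivative at all other times. Uniqueness of the generalized flow is not needed.

Let $\mathcal T$ be the set of times at which $x(t)\in\overline{\Pi(t)}\cap\{s\leq1\}$. By \eqref{signs} and \eqref{mono} with $W=e_1$, the function $x_1(t)$ is convex as long as it is positive. A ray which leaves this part of the horn through the section $s=1$ therefore never comes back. Hence $\mathcal T$ is an interval, possibly empty.

On $\mathcal T$, we apply \eqref{mono} with $W=\eps X$ and $\lambda=\pm1$, as \eqref{dom} allows. We see that $|\xi|+\eps X\cdot\xi$ is non-decreasing and $|\xi|-\eps X\cdot\xi$ is non-increasing. So $|\xi|$ changes at most by a factor $1+O(\eps)$. Next, $X\cdot\xi$ is $O(|\xi|)$ and increases at a rate at least $c|\xi|$, by Lemma \ref{field}. Thus the length of $\mathcal T$ is bounded by a constant $C$.

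On each component of the complement of $\mathcal T$, $|\xi|$ is constant and $X_L\cdot\xi$ increases at a rate at least $\eta|\xi|$, while $|X_L\cdot\xi|\leq|x||\xi|$. It follows that, for $R\geq L$, the conditions $|x(t_0)|\leq R$ and $|x(t_1)|\leq R$ imply $|t_1-t_0|\leq C+4R/\eta$. This proves (b). The same argument with $V=0$ applies to each stationary obstacle $O(t_0)$, and completes the proof of (a).
\end{proof}

\section{Parametric resonance for the moving obstacle}

We now prove that the obstacle \eqref{motion} has an unstable multiplier if $L$ is large in terms of $\eps$. Moving the boundary is not a small perturbation of $M$ in operator norm. We therefore control the high frequencies with the field $X$, and reduce the problem by compactness to a matrix.

\subsection{Energy identities}
Let $u$ be a smooth solution of \eqref{pb} with $a=1$, and let $W$ be a real field with bounded support. Set
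\[
E=\frac12\int_{\Omega(t)}|\nabla_{t,x}u|^2dx,\qquad
I_W=\re\int_{\Omega(t)}\bar u_t\bigl(W\cdot\nabla u+\tfrac12u\Div W\bigr)dx.
\]
On the boundary, $\nabla u=\nu\,\partial_\nu u$ and $u_t=-V\partial_\nu u$. Integration by parts gives
\begin{align}
E'&=-\frac12\int_{\partial\Omega(t)}(1-V^2)V|\partial_\nu u|^2,\label{en}\\
I_W'&=\frac12\int_{\partial\Omega(t)}(1-V^2)(W\cdot\nu)|\partial_\nu u|^2-\int_{\Omega(t)}DW(\nabla u)+\frac14\int_{\Omega(t)}(\Delta\Div W)|u|^2.\label{mor}
\end{align}

\begin{lem}\label{finite}
The eigenvalues of the Dirichlet Laplacian in $\Pi$, embedded ones included, form a bounded set and have finite multiplicity.
\end{lem}
\begin{proof}
Let $-\Delta\phi=\lambda\phi$ with $0\neq\phi\in H^1_0(\Pi)$. Apply \eqref{mor} in the stationary domain $\Pi$ to $u=e^{i\sqrt\lambda t}\phi$ and $W=\chi(s/N)X$. The left-hand side is zero, and $DW$ and $\Delta\Div W$ are bounded uniformly in $N$. Letting $N\to\infty$ and using Lemma \ref{field}, we obtain
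\begin{equation}\label{rel}
\|\nabla\phi\|_{L^2(s<3)}\leq C\|\phi\|_{L^2(s<2)}
\end{equation}
with $C$ independent of $\lambda$. Testing the equation against $\chi(s+1)\bar\phi$ gives $\lambda\|\phi\|^2_{L^2(s<2)}\leq C\|\nabla\phi\|^2_{L^2(s<3)}$. Since $\phi$ is analytic in $\Pi$, we have $\|\phi\|_{L^2(s<2)}\neq0$, so $\lambda$ is bounded. For the same reason $\|\cdot\|_{L^2(s<2)}$ is a norm on each eigenspace. Its unit ball is precompact by \eqref{rel}, so the eigenspace has finite dimension.
\end{proof}

\subsection{The reduced problem}
Let $\Nc$ be the space of solutions $w\in L^2_{\rm loc}(\R;H^1_0(\Pi))$ of $\Box w=0$ with $w(t+T)=-w(t)$, where $\Box=\partial_t^2-\Delta$. By Fourier series and Lemma \ref{finite}, $\Nc$ has a finite basis
\[
c_j=\cos(k_j\omega t)\phi_j,\qquad s_j=\sin(k_j\omega t)\phi_j,\qquad 1\leq j\leq d.
\]
Here the $k_j$ are odd positive integers, and the $\phi_j$ are real orthonormal eigenfunctions with eigenvalues $k_j^2\omega^2$. We take for $\phi_1$ the ground state. It is simple, so $k_j=1$ only for $j=1$.

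For Cauchy data, set $\sigma(f,\tilde f)=\int(f_2\tilde f_1-f_1\tilde f_2)\,dx$. For $u,w\in\Nc$, the number $\sigma(u,w):=\sigma(u[t],w[t])$ does not depend on $t$, and
\[
\sigma(s_i,c_j)=k_j\omega\delta_{ij},\qquad\sigma(s_i,s_j)=\sigma(c_i,c_j)=0.
\]
Thus we can define a linear map $A$ of $\Nc$ by
\begin{equation}\label{A}
\sigma(Au,w)=\int_0^T\!\!\int_{\partial\Pi}\sin(2\omega t)(Z\cdot\nu)\,\partial_\nu u\,\partial_\nu w
=\int_0^T\!\!\int_\Pi u\,\Box\bigl(\sin(2\omega t)Z\cdot\nabla w\bigr).
\end{equation}
The second equality is Green's formula.

\begin{lem}\label{trace}
The map $A$ has an eigenvalue $\zeta_0$ with $\re\zeta_0>0$.
\end{lem}
\begin{proof}
We have $\sigma(As_i,s_j)=0$, because the integrand is odd and $T$-periodic in $t$. So the span of the $s_j$ is invariant under $A$. The trace of $A$ on this span is
\[
\sum_j\frac{\sigma(As_j,c_j)}{k_j\omega}=\frac T{4\omega}\int_{\partial\Pi}(Z\cdot\nu)|\partial_\nu\phi_1|^2,
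\]
which is positive by the Hopf lemma.
\end{proof}

From now on, we choose $L=L(\eps)\geq1/\eps$ so large that $\|\phi_j\|_{H^1(s>L/2)}\leq\eps^2$ for all $j$, and we write $M_\eps$ for the monodromy operator. For $w\in\Nc$, define $w_\eps$ by
\[
w_\eps(t,\Phi_t(x))=\chi(s-L/2)\,w(t,x),\qquad x\in\Pi,
\]
and by zero in the rest of $Q$. This function is smooth, vanishes on $\partial Q$, and satisfies $w_\eps(t+T)=-w_\eps(t)$. Since $\Box w=0$, Taylor's formula and the choice of $L$ give
\begin{equation}\label{taylor}
(\Box w_\eps)(t,\Phi_t(x))=-\eps\,\Box\bigl(\sin(2\omega t)Z\cdot\nabla w\bigr)+O(\eps^2)\quad\text{in }L^2((0,T)\times\Pi).
\end{equation}

Fix $\delta>0$ and a closed disc $\mathcal D\subset\{\re\zeta\geq2\delta\}$ centered at $\zeta_0$ which contains no other eigenvalue of $A$.

\begin{lem}\label{modif}
There are a ball $B$ and a constant $C$, independent of $\eps$, and Hermitian forms $\E=\frac12(1+O(\eps))\|\cdot\|^2_\Hc$, such that every solution $u$ with $u[0]=f$, extended by zero in the obstacle, satisfies $\|u[t]\|\leq C\|f\|$ for $0\leq t\leq T$ and
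\begin{equation}\label{LY}
\E(M_\eps f)\leq e^{2\eps\delta}\E(f)+C\eps\|u\|^2_{L^2((0,T)\times B)}.
\end{equation}
\end{lem}
\begin{proof}
Modify $\alpha$ on $s\geq5$ so that it stays non-negative, vanishes for large $s$, and satisfies $\alpha'\geq-\delta/(2T)$. Let $W$ be the resulting field on $\Pi(t)$. For small $\eps$ its support is contained in $|x|<L-1$, and we extend it by zero to $\Omega(t)$. We have $|I_W|\leq CE$. Put $\E=E+\eps I_W$. By \eqref{dom}, the boundary terms of \eqref{en} and \eqref{mor} give a non-positive contribution to $\E'$. Hence
\[
\E'\leq\frac{2\eps\delta}T\E+C\eps\|u(t)\|^2_{L^2(B)},
\]
where $B$ contains the support of $W$. The right-hand side is also at most $C\eps\E$. Both estimates follow for smooth data, and then in general by density.
\end{proof}

\begin{lem}\label{limit}
Let $w^0\in\Nc$. Suppose that, along a sequence $\eps\to0$, we have $\zeta_\eps\to\zeta$, $\|f_\eps\|\leq C$ and
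\[
(M_\eps+1+\eps\zeta_\eps)f_\eps=\eps\,w^0_\eps[0]+o(\eps)\quad\text{in }\Hc.
\]
Then a subsequence of the solutions $u_\eps$ with data $f_\eps$ converges in $L^2_{\rm loc}([0,T]\times\R^n)$ to some $u\in\Nc$ with $(\zeta-A)u=w^0$.
\end{lem}
\begin{proof}
By Lemma \ref{modif}, $\nabla_{t,x}u_\eps$ is bounded in $L^2((0,T)\times\R^n)$, and $u_\eps$ is bounded in $L^2$ on the part $s<L-2$ of the horn. So a subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit $u$ vanishes outside $\overline\Pi$ and belongs to $L^2((0,T);H^1_0(\Pi))$.

Let $v$ be smooth, with bounded support in $x$, and zero on $\partial Q$. Then $\frac d{dt}\sigma(u_\eps[t],v[t])=-\int u_\eps\Box v$. If also $v(t+T)=-v(t)$, this gives
\begin{equation}\label{green}
\sigma\bigl((M_\eps+1)f_\eps,v[0]\bigr)=\int_0^T\!\!\int_{\Omega(t)}u_\eps\,\Box v.
\end{equation}
First take $v$ independent of $\eps$ and supported in a compact subset of $\Pi$. The left-hand side tends to zero. Thus the antiperiodic extension of $u$ solves the wave equation, and $u\in\Nc$.

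Next take $v=w_\eps$ with $w\in\Nc$. By \eqref{taylor}, $\sigma(f_\eps,w_\eps[0])$ differs by $O(\eps)$ from the mean of $\sigma(u_\eps[t],w_\eps[t])$ over $[0,T]$, and this mean tends to $\sigma(u,w)$. We divide \eqref{green} by $\eps$ and use \eqref{taylor} and \eqref{A}. In the limit, $\sigma(w^0-\zeta u,w)=-\sigma(Au,w)$ for all $w\in\Nc$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Parts (a) and (b) are given by Proposition \ref{rays}. For $\zeta\in\mathcal D$ and small $\eps$, we have $|1+\eps\zeta|\geq1+2\eps\delta>e^{\eps\delta}$. The map $f\mapsto u|_{(0,T)\times B}$ is compact from $\Hc$ to $L^2$. By \eqref{LY} and Lemma \ref{ess}, every point of the spectrum of $M_\eps$ in $-1-\eps\mathcal D$ is an unstable multiplier. It remains to show that there is such a point.

We claim that, for small $\eps$,
\begin{equation}\label{circle}
\|f\|\leq C\eps^{-1}\|(M_\eps+1+\eps\zeta)f\|,\qquad\zeta\in\partial\mathcal D,\quad f\in\Hc.
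\end{equation}
Otherwise there are sequences $\eps\to0$, $\zeta_\eps\to\zeta\in\partial\mathcal D$ and $f_\eps$ with $\E(f_\eps)=1$ and $(M_\eps+1+\eps\zeta_\eps)f_\eps=o(\eps)$. Then $\E(M_\eps f_\eps)\geq1+4\eps\delta-o(\eps)$, and \eqref{LY} yields
\[
C\|u_\eps\|^2_{L^2((0,T)\times B)}\geq2\delta-o(1).
\]
Lemma \ref{limit} with $w^0=0$ now gives $u\neq0$ with $Au=\zeta u$. This contradicts the choice of $\mathcal D$, and proves \eqref{circle}.

Suppose that, for a sequence $\eps\to0$, the operator $M_\eps$ has no spectrum in $-1-\eps\mathcal D$. By \eqref{circle} and the maximum principle, $\|(M_\eps+1+\eps\zeta_0)^{-1}\|\leq C/\eps$. For every $w^0\in\Nc$ we may then apply Lemma \ref{limit} to
\[
f_\eps=\eps(M_\eps+1+\eps\zeta_0)^{-1}w_\eps^0[0].
\]
It shows that $\zeta_0-A$ is onto, which is impossible since $\Nc$ has finite dimension. This proves (c) with $c=2\delta$.\qed

\section{Oscillating metrics below the threshold}

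In this section and the next, $n\geq3$, there is no obstacle, and $a=a_h$ is given by \eqref{ah} with $h$ small. Constants do not depend on $h$ unless we indicate it. We first establish an energy inequality valid for every $b$, and then bound the cut-off resolvent when $\I(b)<\pi$.

Let $B=\{|x|<\rho+5\}$, and let $\|\cdot\|_B$ be the norm of $L^2(B)$. Let $\varphi\in C_0^\infty(|x|<\rho+2)$ be non-negative and equal to $1$ for $|x|\leq\rho+1$. We write $L_0=-\Div(a_0\nabla)$ and $p=a_0|\xi|^2$. The trajectory of the Hamiltonian $\sqrt p$ issued from $(x,\xi)$ is denoted by $(x(t),\xi(t))$.

\subsection{An energy inequality}

\begin{lem}\label{energy}
There are Hermitian forms $\E_t$, $T$-periodic in $t$ and equivalent to $\|\cdot\|_\Hc^2$, such that
\begin{equation}\label{ei}
\frac d{dt}\E_t(u[t])+c\|\nabla_{t,x}u\|_B^2\leq C\bigl(h^{-2}\|u\|_B^2+\|F\|_B^2\bigr)
\end{equation}
for every finite energy solution of $Pu=F$ with $F\in L^2_{\rm loc}$ supported in $\R\times B$. In particular, the spectrum of $M$ in $|z|>1$ consists of unstable multipliers.
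\end{lem}
\begin{proof}
By density we may take $u$ smooth and compactly supported in $x$. Put $y=\|\nabla_{t,x}u\|_B$ and $r=h^{-1}\|u\|_B+\|F\|_B$. For a real function $m(t,x)$,
\begin{equation}\label{lag}
\frac d{dt}\re\int m\bar uu_t=\int m(|u_t|^2-a|\nabla u|^2)+\re\int\bar u\,(m_tu_t-a\nabla m\cdot\nabla u+mF).
\end{equation}
Let $\gamma=(a/a_0)^{1/2}$ and $m=\gamma_t/(2\gamma^2)$. Then $\nabla\gamma=O(h)$, and $m$, $\nabla m$ and $hm_t$ are bounded. The quantity $E_1=\frac12\int\gamma^{-1}(|u_t|^2+a|\nabla u|^2)$ satisfies
\[
E_1'=-\int m(|u_t|^2-a|\nabla u|^2)+\re\int\bar u_t\bigl(\gamma^{-1}F-a\nabla(\gamma^{-1})\cdot\nabla u\bigr).
\]
For $C_1$ large, $E_2=E_1+\re\int m\bar uu_t+C_1\|u\|_B^2$ is equivalent to the energy, by Hardy's inequality. Moreover,
\begin{equation}\label{E2}
E_2'\leq C(hy^2+yr+r^2).
\end{equation}

Next we use an escape function for $a_0$. Since $a_0$ is non-trapping, the symbol
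\[
q(x,\xi)=-\varphi(x)\sqrt p\int_0^\infty\varphi(x(t))\,dt
\]
is smooth for $\xi\neq0$. It is homogeneous of degree one, and $\frac12\{p,q\}=p$ for $|x|\leq\rho+1$. Let $\mathrm{Op}(q)$ be a symmetric quantization with kernel supported in $\{|x|\leq\rho+2\}^2$. Let $W=\theta(|x|)x/\langle x\rangle$, where $\theta$ is smooth and non-decreasing, vanishes exactly on $[0,\rho]$, and equals $1$ on $[\rho+1,\infty)$. Then $DW$ is positive definite for $|x|>\rho$. Since $n\geq3$, we also have $\Delta\Div W=\Delta^2\langle x\rangle\leq0$ for $|x|\geq\rho+1$. Fix $N$ so large that $\frac12\{p,q\}+N\,DW(\xi)\geq c|\xi|^2$ on $2B$, and set
\[
\mathcal Q=i\,\mathrm{Op}(q)+N\bigl(W\cdot\nabla+\tfrac12\Div W\bigr).
\]
This operator is skew-symmetric and bounded from $\dot H^1$ to $L^2$. The contribution of $W$ to $\frac12\langle[L_0,\mathcal Q]u,u\rangle$ is $N\int(DW(\nabla u)-\frac14(\Delta\Div W)|u|^2)$. We apply G\aa rding's inequality to a cut-off of $u$ which is supported in $B$ and equals $u$ for $|x|\leq\rho+3$, and we use the pointwise signs for the rest. This gives
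\[
\tfrac12\langle[L_0,\mathcal Q]u,u\rangle\geq c\|\nabla u\|^2_{2B}-C\|u\|_B^2.
\]
The same inequality holds with $-\Div(a\nabla)$ in place of $L_0$, since $a-a_0$ and all its $x$-derivatives are $O(h)$. Hence $I_1=\re\langle u_t,\mathcal Qu\rangle$ satisfies $I_1'\leq-c\|\nabla u\|_{2B}^2+Cr^2$.

Finally, let $I_2=\re\int\varphi_1\bar uu_t$, where $0\leq\varphi_1\in C_0^\infty(2B)$ equals $1$ on $B$. By \eqref{lag} and the inequality $\|u\|_{2B}\leq C(\|u\|_B+\|\nabla u\|_{2B})$,
\[
I_2'\geq\|u_t\|_B^2-C\|\nabla u\|_{2B}^2-Cr^2.
\]
Together with \eqref{E2}, these estimates prove \eqref{ei} for $\E_t=E_2+\delta I_1-\delta^2I_2$, if we first fix $\delta$ small and then take $h$ small. The last assertion follows from Lemma \ref{ess}.
\end{proof}

\subsection{The equations for the harmonics}
Introduce the operators
\[
H=h^2L_0,\qquad D=\sqrt{a_0b}\,h\nabla,\qquad G=D^*D=-h^2\Div(a_0b\nabla),
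\]
and denote by $H^m_h$ the semiclassical Sobolev spaces. Let $u$ and $F$ be as in Lemma \ref{energy}, and suppose that $u(t+T)=zu(t)$ with $|z|>1$. Write $z=e^{(\mu+i\tau/h)T}$ with $\mu>0$ and $|\tau|\leq1$, and expand
\[
u=e^{\mu t}\sum_{k\in\tau+2\mathbb Z}e^{ikt/h}v_k(x),\qquad F=e^{\mu t}\sum_{k\in\tau+2\mathbb Z}e^{ikt/h}F_k(x).
\]
Since $u_t$ and $\nabla u$ are in $L^2$, we have $v_k\in H^1(\R^n)$. The equation $Pu=F$ becomes
\begin{equation}\label{chain}
\bigl(H-(k-ih\mu)^2\bigr)v_k+hG(v_{k-2}+v_{k+2})=h^2F_k.
\end{equation}
The function $e^{-2\mu t}\E_t(u[t])$ is non-negative and periodic. So, multiplying \eqref{ei} by $e^{-2\mu t}$ and integrating over a period, we get
\begin{equation}\label{tight}
\sum_k\bigl(k^2\|v_k\|_B^2+\|h\nabla v_k\|_B^2\bigr)\leq C\sum_k\bigl(\|v_k\|_B^2+h^2\|F_k\|_B^2\bigr).
\end{equation}

As $a_t/a$ is bounded, there is $\bar\mu$ independent of $h$ such that the spectrum of $M$ lies in $|z|<e^{\bar\mu T}$. In the rest of this section, $0<\mu\leq\bar\mu$ and $R_k=(H-(k-ih\mu)^2)^{-1}$.

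The cut-off propagator of the stationary metric $a_0$ is $O(\langle t\rangle^{1-n})$ on $\Hc$ (see \cite{V1,Vo}). Taking the Laplace transform, we have for $\psi\in C_0^\infty$ and $\lambda\notin\R$
\[
\|\psi(L_0-\lambda^2)^{-1}\psi\|_{L^2\to H^1}+|\lambda|\,\|\psi(L_0-\lambda^2)^{-1}\psi\|_{L^2\to L^2}\leq C.
\]
By duality and elliptic regularity, it follows that
\begin{gather}
\|h^2\psi R_k\psi\|_{L^2\to L^2}+\|h\psi R_kD^*\|_{L^2\to L^2}\leq C\quad\text{for all }k\in\R,\label{low}\\
\|h\psi R_k\psi\|_{H^m_h\to H^{m+2}_h}\leq C_m\quad\text{for $k$ in a compact subset of }\R\setminus\{0\}.\label{high}
\end{gather}

\begin{lem}\label{sharp}
If $h\to0$ and $k\to\pm1$, then $\limsup\|hDR_kD^*\|_{L^2\to L^2}\leq\I(b)/\pi$.
\end{lem}
\begin{proof}
Since $R_k^*=R_{-k}$, we may assume that $k\to-1$. Let $v=hR_kD^*\phi$ with $\|\phi\|=1$. By \eqref{high}, $v$ is bounded in $H^1_{h,\rm loc}$, and $(H-1)v\to0$ in $H^{-1}_{h,\rm loc}$. Along a subsequence, $v$ has a semiclassical defect measure $\mathfrak m$ supported in $p=1$, and $\|Dv\|^2\to\int b\,d\mathfrak m$ (see \cite[Chapter 5]{Z}).

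For any $\rho'>\rho$, the function $v$ is given in $|x|>\rho'$ by the free outgoing resolvent applied to an $O(h)$ source supported in $|y|\leq\rho'$. The kernel of this resolvent oscillates like $e^{i|x-y|/h}$. Therefore $\mathfrak m$ vanishes on the incoming set $\{|x|>\rho,\ x\cdot\xi<0\}$ (see also \cite{B,GSW}).

Let $0\leq q\in C_0^\infty(T^*\R^n)$, and let $q^w$ be a symmetric semiclassical quantization with compactly supported kernel. Pair the equation $(H-(k-ih\mu)^2)v=hD^*\phi$ with $h^{-1}q^wv$ and take the imaginary part. We obtain
\[
\frac i{2h}\langle[H,q^w]v,v\rangle+2\mu k\langle q^wv,v\rangle=\im\langle\phi,Dq^wv\rangle.
\]
Since $\mu k<0$, this gives in the limit
\[
-\frac12\int\{p,q\}\,d\mathfrak m\leq y,\qquad y^2=\int bq^2\,d\mathfrak m.
\]
Let $\vartheta>0$ with $\vartheta\I(b)<\pi/2$, and choose
\[
q=\varphi(x)\tan\Bigl(\vartheta\int_0^\infty b(x(t))\,dt\Bigr)\quad\text{near }p=1.
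\]
The term of $\{p,q\}$ in which $\varphi$ is differentiated vanishes outside the incoming set. Thus $-\frac12\{p,q\}=\vartheta b(1+q^2)$ almost everywhere for $\mathfrak m$, and
\[
\vartheta\int b\,d\mathfrak m\leq y-\vartheta y^2\leq\frac1{4\vartheta}.
\]
Hence $\lim\|Dv\|\leq1/(2\vartheta)$, and we let $\vartheta$ increase to $\pi/(2\I(b))$.
\end{proof}

\begin{prop}\label{stable}
Assume $\I(b)<\pi$. For small $h$ and $0<\mu\leq\bar\mu$, the solutions considered above satisfy $\sum_k\|v_k\|_B^2\leq C\sum_k\|F_k\|_B^2$.
\end{prop}
\begin{proof}
Otherwise there is a sequence with $h\to0$, $\tau\to\tau_0$, $\sum\|v_k\|_B^2=1$ and $\sum\|F_k\|_B^2\to0$. By \eqref{tight}, the $v_k$ are bounded in $H^1_h(B)$ and $\sum_{|k|>K}\|v_k\|_B^2\leq CK^{-2}$. We reach a contradiction if we show that $\|v_k\|_B\to0$ for $k=\tau+2j$, for each fixed $j$. Let $k_0=\lim k$. By \eqref{chain},
\begin{equation}\label{solve}
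v_k=h^2R_kF_k-hR_kGv_{k-2}-hR_kGv_{k+2}.
\end{equation}

Let $l=k\pm2$ and $l_0=\lim l$. We claim that
\begin{equation}\label{nonres}
hR_kGv_l\to0\ \text{ in }H^1_{h,\rm loc}\qquad\text{if }k_0\neq0\text{ and }l_0^2\neq k_0^2.
\end{equation}
Indeed, $w=Gv_l$ has fixed compact support and is bounded in $H_h^{-1}$. The equation for $v_l$ gives $(H-l_0^2)w\to0$ in $H^{-3}_h$. So
\[
(l_0^2-k_0^2)w=\bigl(H-(k-ih\mu)^2\bigr)w+o(1)\quad\text{in }H_h^{-3},
\]
and \eqref{high} shows that $hR_kw\to0$ in $H^{-1}_{h,\rm loc}$. Local elliptic regularity then gives \eqref{nonres}.

If $k_0\notin\{0,1,-1\}$, we deduce from \eqref{solve} and \eqref{nonres} that $v_k\to0$ in $H^1_{h,\rm loc}$. If $k_0=0$, we therefore have $Dv_{k\pm2}\to0$, and $\|v_k\|_B\to0$ by \eqref{solve} and \eqref{low}. There remains the case of a pair $k\to1$, $k-2\to-1$. Here
\[
v_k=-hR_kD^*Dv_{k-2}+o(1),\qquad v_{k-2}=-hR_{k-2}D^*Dv_k+o(1)\quad\text{in }H^1_{h,\rm loc}.
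\]
Since $\I(b)<\pi$, Lemma \ref{sharp} forces $Dv_k\to0$ and $Dv_{k-2}\to0$. By \eqref{low}, $v_k$ and $v_{k-2}$ tend to zero in $L^2(B)$.
\end{proof}

\section{Oscillating metrics above the threshold}

We now assume $\I(b)>\pi$ and construct a solution of \eqref{chain} with $F=0$, $k$ odd and $\mu>0$. The positive and negative harmonics interact only through $v_1$ and $v_{-1}$, and the two halves of the system are adjoint to each other. This reduces the problem to showing that a certain operator has norm one for some $\mu$.

\subsection{The positive harmonics}
Let $K\geq3$ be odd and $0<\mu\leq1/h$. Let $\Pc=\Pc_K(\mu)$ be the operator acting on $v=(v_1,v_3,\dots,v_K)$ by the left-hand side of \eqref{chain}, with $v_{-1}=v_{K+2}=0$. We write $\|v\|^2=\sum\|v_k\|_{L^2}^2$. All constants below are independent of $K$.

For small $h$, $\Pc$ is the sum of a self-adjoint operator with domain $H^2$ and of $i\,\mathrm{diag}(2h\mu k)$. Hence
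\begin{equation}\label{diss}
\|\Pc^{-1}\|\leq(2h\mu)^{-1}.
\end{equation}
Write $\Pc=\mathcal A-\mathcal W$ with $\mathcal W=\mathrm{diag}(1+(k-ih\mu)^2)$, so that $\mathcal A$ is $H+1$ plus the coupling terms $hG$. By a Neumann series, $\mathcal A^{-1}$ is bounded from $H_h^m$ to $H_h^{m+2}$ for $|m|\leq2$, also when the $k$-th component is weighted by $k^2$ or by $k^{-2}$. The weight $k^{-2}$ gives
\begin{equation}\label{ell}
\|v_1\|_{H_h^2}\leq C(\|v\|+\|\Pc v\|).
\end{equation}
Let $\iota w=(w,0,\dots,0)$. The weight $k^2$ shows that $\mathcal W\mathcal A^{-1}\iota D^*$ is bounded on $L^2$. Moreover,
\begin{equation}\label{split}
\Pc^{-1}\iota D^*=\mathcal A^{-1}\iota D^*+\Pc^{-1}\mathcal W\mathcal A^{-1}\iota D^*.
\end{equation}
On $L^2(\R^n;\mathbb C^n)$ we define
\[
S_K(\mu)=hD\,\iota^*\Pc_K(\mu)^{-1}\iota D^*.
\]
By \eqref{diss}--\eqref{split}, this operator is norm continuous in $\mu$, and
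\begin{equation}\label{S}
S_K(\mu)=S'_K+DS''_K(\mu),\qquad\|S_K'\|\leq Ch,\qquad\|S_K''(\mu)\|_{L^2\to H^2_h}\leq C/\mu.
\end{equation}
Note that $D:H_h^2\to L^2$ is compact, because $b$ has compact support.

\begin{lem}\label{big}
There is $\mu_0>0$ such that $\|S_K(\mu_0)\|>1$ for all small $h$ and all $K$.
\end{lem}
\begin{proof}
Choose a ray in $p=1$, with $|x(0)|>\rho+1$, such that $b(t):=b(x(t))$ has integral $\I_0>\pi$. Let
\[
g_h=(\pi h)^{-n/4}e^{i\xi(0)\cdot x/h-|x-x(0)|^2/(2h)},\qquad g_h(t)=e^{-it(H-1)/(2h)}g_h.
\]
For bounded $t$, the propagated coherent state $g_h(t)$ is concentrated at scale $h^{1/2}$ around $(x(t),\xi(t))$ (see \cite[Chapter 4]{CoR}). In particular $\|(G-b(t))g_h(t)\|=O(h^{1/2})$. Since the ray is not periodic, $\langle g_h(t),g_h\rangle=O(h^\infty)$ for bounded $|t|\geq\frac12$. For $|t|\leq\frac12$ the ray stays in the region $a_0=1$, and the free evolution gives
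\[
\langle g_h(t),g_h\rangle=(1+it/2)^{-n/2}\exp\Bigl(-\frac{t^2}{4h(1+it/2)}\Bigr)+O(h^\infty).
\]
For real $\alpha\in C_0^\infty(\R)$, put $e[\alpha]=(4\pi h)^{-1/4}\int\alpha(t)g_h(t)\,dt$. These facts and an integration by parts yield, in $L^2$,
\begin{equation}\label{beam}
\langle e[\alpha],e[\beta]\rangle\to\int\alpha\beta\,dt,\qquad Ge[\alpha]=e[b\alpha]+o(1),\qquad(H-1)e[\alpha]=-2ih\,e[\alpha'].
\end{equation}

Let $\vartheta(t)=\frac\pi{2\I_0}\int_t^\infty b$, and take $\beta\in C_0^\infty(\R)$ equal to $\cos\vartheta$ on the support of $b(t)$. Set
\[
\alpha(t)=\frac12\int_t^\infty e^{-\mu_0(s-t)}b(s)\beta(s)\,ds.
\]
For $\mu_0=0$ we would have $\alpha=(\I_0/\pi)\sin\vartheta$, and so $\|\sqrt b\,\alpha\|=(\I_0/\pi)\|\sqrt b\,\beta\|$ in $L^2(\R)$. We fix $\mu_0>0$ so small that still $\|\sqrt b\,\alpha\|>\|\sqrt b\,\beta\|$. Then $\alpha$ decays exponentially at $-\infty$. Cutting it off far from the support of $b$, we obtain $\alpha\in C_0^\infty$ with the same value of $\|\sqrt b\,\alpha\|$, and with $r=2(\mu_0\alpha-\alpha')-b\beta$ as small as we wish in $L^2(\R)$.

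Let $w=(e[\alpha],\frac h8e[b\alpha],0,\dots,0)$ and $\phi=iDe[\beta]$. By \eqref{beam}, the second component of $w$ cancels the term $hGe[\alpha]$ in the equation $k=3$, and
\[
\Pc_K(\mu_0)w=h\iota D^*\phi+ih\,\iota e[r]+o(h).
\]
Now \eqref{diss} and \eqref{ell} give $\|S_K(\mu_0)\phi-De[\alpha]\|\leq C\|r\|/\mu_0+o(1)$, uniformly in $K$. Since $\|De[\alpha]\|\to\|\sqrt b\,\alpha\|$ and $\|\phi\|\to\|\sqrt b\,\beta\|$, the lemma follows if $r$ is small enough.
\end{proof}

\begin{prop}\label{unstable}
Assume $\I(b)>\pi$. For small $h$, the spectral radius of $M$ is at least $e^{\mu_0T}$.
\end{prop}
\begin{proof}
By \eqref{S}, there is $\mu_1>\mu_0$ such that $\|S_K(\mu_1)\|<1$ for small $h$. Fix a small $h$. By Lemma \ref{big}, for each $K$ there is $\mu_K\in[\mu_0,\mu_1]$ such that $S=S_K(\mu_K)$ has norm $1$. The essential norm of $S$ is less than $1$ by \eqref{S}, so the norm is attained. Thus there are unit vectors $\phi,\phi'$ with $S\phi=-\phi'$ and $S^*\phi'=-\phi$. Define
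\[
(v_1,\dots,v_K)=-h\Pc^{-1}\iota D^*\phi,\qquad(v_{-1},\dots,v_{-K})=-h(\Pc^*)^{-1}\iota D^*\phi'.
\]
Then $Dv_1=\phi'$ and $Dv_{-1}=\phi$. As $\Pc^*$ is obtained from $\Pc$ by changing $k$ into $-k$, the $v_k$ solve \eqref{chain} with $F=0$ and $\mu=\mu_K$ for all odd $|k|<K$.

By \eqref{diss} and \eqref{split}, $\sum\|v_k\|^2$ is bounded independently of $K$. Along a subsequence $K\to\infty$, $\mu_K$ tends to some $\mu\geq\mu_0$ and $(v_k)$ converges weakly. By \eqref{S}, the unit vectors $Dv_1=-S\phi$ stay within distance $Ch<\frac12$ of a fixed compact set. Hence the weak limit is not zero. It defines a distribution solution
\[
u=e^{\mu t}\sum_{k\text{ odd}}e^{ikt/h}v_k\neq0,\qquad\sum\|v_k\|_{L^2}^2<\infty,
\]
of $Pu=0$. Since $a$ is even in $t$, $\check u(t)=u(-t)$ is also a solution.

Choose $F\in C_0^\infty(\R^{1+n})$ with $\iint\check uF=1$, and let $w$ be the solution of $Pw=F$ which vanishes for large negative $t$. For large $t_0$, the identity $\iint\check u\,P(\chi(t-t_0)w)=0$ gives
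\[
1\leq C_he^{-\mu t_0}\sup_{t\leq t_0+4}\bigl(\|w(t)\|_{L^2}+\|w_t(t)\|_{L^2}\bigr)\leq C_h'\,t_0\,e^{-\mu t_0}\sup_{t\leq t_0+4}\|w[t]\|_\Hc.
\]
This is impossible if the spectral radius of $M$ is less than $e^{\mu T}$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
The rays of $a_h$, parametrized by $t$, are the trajectories of the Hamiltonians $\pm\sqrt{a_h}\,|\xi|$. The equations for $(x,\xi/|\xi|)$ involve only $a_h$ and $\nabla_xa_h$, so they differ by $O(h)$ from those for $a_0$. There is $T_0$ such that every ray of $a_0$ starting in $|x|\leq\rho$ lies in $|x|>\rho+1$ after time $\pm T_0$. By Gronwall's inequality, for small $h$ the rays of $a_h$ have left $|x|\leq\rho$ after the same time. They then move on straight lines and never return. This proves (H1).

Part (b) follows from Proposition \ref{unstable} and the last assertion of Lemma \ref{energy}.

Assume now that $\I(b)<\pi$. By Proposition \ref{stable} with $F=0$, a solution with $u(t+T)=zu(t)$ and $|z|>1$ vanishes on $B$, and hence everywhere by \eqref{solve}. By Lemma \ref{energy}, $M$ has no spectrum in $|z|>1$.

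Let $\psi\in C_0^\infty(|x|<\rho+4)$ be equal to $1$ for $|x|\leq\rho+3$, and let $1<|z|\leq e^{\bar\mu T}$. Given $\tilde f\in\Hc$, set $f=(M-z)^{-1}\psi\tilde f$. Let $u^0$ and $w$ solve \eqref{pb} with $u^0[0]=f$ and $w[T]=\psi\tilde f$. Take a smooth function $\theta_0(t)$ equal to $0$ near $0$ and to $1$ near $T$, and put $u=u^0-\theta_0w$ on $[0,T]$. Then $u[T]=zu[0]$, and we extend $u$ by $u(t+T)=zu(t)$. On $[0,T]$, the function $F=Pu=-[\partial_t^2,\theta_0]w$ is supported in $B$ and has $L^2$ norm at most $C_h\|\tilde f\|$. Proposition \ref{stable} and \eqref{tight} give
\[
\|u^0\|_{H^1((0,T)\times B)}\leq C_h\|\tilde f\|,
\]
with $C_h$ independent of $z$. By the local energy inequality, $\|\psi f\|\leq C_h\|\tilde f\|$. Therefore $R_{\psi,\psi}(\theta)$ is holomorphic and bounded in $\im\theta>0$.

Under (H1), $R_{\psi,\psi}$ continues meromorphically to $\mathbb C$ for $n$ odd, and to $\mathbb C\setminus(2\pi\mathbb Z-i[0,\infty))$ for $n$ even (see \cite{V2} and \cite[Section 2]{K3}). The bound just proved excludes real poles and gives the required behavior at $\theta=0$. Thus (H2) holds. The estimate \eqref{led} and the Strichartz estimates now follow from \cite{K1} and \cite[Theorems 1 and 2]{K2}.\qed

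\end{document}
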